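\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{thmA}{Theorem}
\renewcommand*{\thethmA}{\Alph{thmA}}

\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\MC}{\mathcal{MC}}
\newcommand{\Br}{\mathcal{B}race}
\newcommand{\PL}{\mathcal{P}re\mathcal{L}ie}
\newcommand{\GPL}{\Gamma\Lambda\mathcal{PL}_\infty}
\newcommand{\Sur}{\mathbf{Sur}}
\newcommand{\had}{\otimes_{\mathrm H}}
\newcommand{\cc}{\circledcirc}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfy}{\mathsf{y}}
\newcommand{\sfg}{\mathsf{g}}
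\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Del}{Deligne}

\title{Path spaces of Maurer-Cartan sets of brace algebras\\ and operadic mapping spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Verstraete has attached a simplicial Maurer-Cartan set to every complete brace algebra over a field, computed its homotopy groups, and used it to describe mapping spaces of operads. We give short proofs of these results. We show that the paths between two vertices, together with all their higher homotopies, are the solutions of the gauge equation with coefficients in the cup product algebra of a simplex. The homotopy groups are read off from this one equation, and no Barratt-Eccles operation has to be computed. We also prove the accompanying Goldman-Millson theorem under a filtered hypothesis, and show by an example that such a hypothesis is needed.
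\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Two objects $X,Y$ of a model category determine a simplicial set $\Map(X,Y)$, which records the morphisms from $X$ to $Y$ and the higher homotopies between them. If $X$ is cofibrant and $Y$ is fibrant, one obtains it as $\Mor(X^\bullet,Y)$ for any cosimplicial frame $X^\bullet$ on $X$. This paper concerns differential graded (dg) operads over a field $\K$ of arbitrary characteristic, with a cobar construction $B^c(\C)$ as source. In this case the mapping space is a space of solutions of a Maurer-Cartan equation.

\subsection*{Earlier work}

In characteristic $0$, one tensors a complete Lie algebra with polynomial forms on simplices and takes Maurer-Cartan elements \cite{Hin97,Get09}. Berglund computed the homotopy groups of the result \cite{Ber15}, Dolgushev and Rogers proved its homotopy invariance \cite{DR15}, and Yalin applied it to mapping spaces \cite{Yal16}. For pre-Lie algebras, the gauge action was expressed through the circular product $\cc$ by Dotsenko, Shadrin and Vallette \cite{DSV16}.

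In positive characteristic, normalized cochains take the place of forms. This was carried out for $A_\infty$-algebras by de Kleijn and Wierstra \cite{dKW} and by Milham and Rogers \cite{MR}, and for partition $L_\infty$-algebras by Roca i Lucio \cite{Roc}. Verstraete extended the Deligne groupoid to pre-Lie algebras with divided powers \cite{Ver25a}, and then obtained the theorems below in the memoir \cite{Ver25b}.

The proofs in that memoir are the only ones we know. They start from a particular operad morphism with values in the Barratt-Eccles operad $\E$, follow it through table reduction and interval cuts, and expand the Maurer-Cartan equation on $\Delta^n$ for $n\leq3$. The relations and products which describe $\pi_1$ and $\pi_2$ are then shown by hand to be equivalence relations and group laws.

\subsection*{Objectives and results}

We reprove the five theorems of the introduction of \cite{Ver25b}, keeping their lettering. The central one is Theorem \ref{B}. We take definitions from \cite{Ver25b}, but none of its results.

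\begin{thmA}\label{A}
There is a morphism of dg operads $\varphi$ which makes the following square commute:
\[\begin{tikzcd}
\PL_\infty\arrow[r,"\varphi"]\arrow[d] & \Br\had\E\arrow[d]\\
\PL\arrow[r] & \Br.
\end{tikzcd}\]
\end{thmA}

Any such $\varphi$ defines a simplicial set $\MC_\bullet(A)=\MC(A\otimes\Sigma N^*(\Delta^\bullet))$ for each complete brace algebra $A$. Theorems \ref{B}, \ref{C} and \ref{D} are proved for \emph{every} $\varphi$, and so in particular for the one chosen in \cite{Ver25b}. The notation is recalled in \S\ref{sec:brace}.

\begin{thmA}\label{B}
Let $A$ be a complete brace algebra. Then $\MC_\bullet(A)$ is a Kan complex, and the following hold for each $\tau\in\MC(A)$.
\begin{enumerate}
\item $\pi_0\MC_\bullet(A)\simeq\pi_0\Del(A)$.
\item $\pi_1(\MC_\bullet(A),\tau)\simeq\{\mu\in A_0\mid d\mu=\tau+\mu\br\tau-\tau\cc(1+\mu)\}/\!\sim_\tau$. Here $\mu\sim_\tau\mu'$ means that
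\[\mu-\mu'=d\psi+\psi\br\tau+\sum_{p,q\geq0}\tau\br{\underbrace{\mu,\ldots,\mu}_p,\psi,\underbrace{\mu',\ldots,\mu'}_q}\]
for some $\psi\in A_1$. This is an equivalence relation, and the group law is induced by $(1+\mu)\cc(1+\mu')$.
\item $\pi_2(\MC_\bullet(A),\tau)\simeq H_1(A^\tau)$, with the group law $[\mu]*_\tau[\mu']=[\mu+\mu'+\tau\br{\mu,\mu'}]$.
\item $\pi_{n+1}(\MC_\bullet(A),\tau)\simeq H_n(A^\tau)$ as groups, for all $n\geq2$.
\end{enumerate}
\end{thmA}

\begin{thmA}\label{C}
Let $\Theta:A\to B$ be a morphism of complete brace algebras such that $\gr\Theta$ is a quasi-isomorphism. Then $\MC_\bullet(\Theta)$ is a weak equivalence.
\end{thmA}

The hypothesis holds when each $F_kA\to F_kB$ is a quasi-isomorphism. The statement printed in \cite{Ver25b} only asks that $\Theta$ be a quasi-isomorphism, and in that form it is false (Example \ref{ex}). This is the one place where we add a hypothesis.

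In the last two theorems, $\C$ is a coaugmented cooperad and $\cP$ is an augmented operad, with $\C(0)=\cP(0)=0$ and $\C(1)=\cP(1)=\K$. As in \cite{Ver25b}, the isomorphisms refer to cosimplicial frames constructed in the proofs.

\begin{thmA}\label{D}
If $\C$ and $\cP$ are non-symmetric, there is an isomorphism of simplicial sets
\[\Map(B^c(\C),\cP)\simeq\MC_\bullet(\Hom(\overline\C,\overline\cP)).\]
\end{thmA}

\begin{thmA}\label{E}
Let $\C$ and $\cP$ be symmetric, and let $\Sur$ be the surjection cooperad. The dg modules $V^n=\Sigma\Hom_\Sigma(\overline\C\had\overline\Sur\otimes N_*(\Delta^n),\overline\cP)$ form a simplicial complete $\GPL$-algebra, and there is an isomorphism of simplicial sets
\[\Map(B^c(\C\had\Sur),\cP)\simeq\MC(V^\bullet).\]
\end{thmA}

The new step is Theorem \ref{path}. It identifies the space of paths between two vertices $\sigma,\tau$ of $\MC_\bullet(A)$ with the solutions of
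\[dg=g\br\tau-\sigma\cc g,\qquad g\in1+(A\otimes N^*(\Delta^\bullet))_0,\]
an equation which involves only the braces and the cup product. The algebra carrying the universal solution is equivalent to the free algebra on one Maurer-Cartan element. Homotopy invariance therefore provides the comparison map, and its linear term shows that it is bijective.

Several ingredients are borrowed. Solving Maurer-Cartan equations step by step along a filtration is the standard method of the subject \cite{Hin97,Get09,DR15}, and the lifting criterion we use for weak equivalences appears in \cite{BG17}. Arguing in free complete algebras on the faces of a simplex, by acyclicity, follows Buijs, F\'elix, Murillo and Tanr\'e \cite{BFMT}. For $\sigma=\tau$, the equation above defines, up to signs, the nerve of Getzler's $A_\infty$-algebra with higher operations $\tau\br{-,\ldots,-}$ \cite{Get93}, so \S\ref{sec:groups} is parallel to the computation in \cite{MR}. The equation was suggested by the reading of low-dimensional simplices as homotopies of $A_\infty$-morphisms in \cite[\S4.3]{Ver25b}. Frames of the shape used here extend the cylinders of Fresse \cite{Fre09} and Muro \cite{Mur15}.

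\subsection*{Organization of the paper}

Section \ref{s1} fixes conventions. Section \ref{s2} proves Theorem \ref{A} and sets up the Maurer-Cartan equation. Section \ref{s3} proves Theorems \ref{C} and \ref{B}. Sections \ref{s4} and \ref{s5} prove Theorems \ref{D} and \ref{E}, and are independent of Section \ref{s3}.

\section{Conventions and notations}\label{s1}

We recall complete modules and cochains in \S\ref{sec:mod}, brace algebras in \S\ref{sec:brace}, and the combinatorial homotopy groups in \S\ref{sec:kan}.

\subsection{Complete dg modules and cochains}\label{sec:mod}

Differentials have degree $-1$, the suspension is written $\Sigma$, and the Koszul sign rule is in force. A dg module $V$ is \emph{complete} if it has a filtration $V=F_1V\supset F_2V\supset\cdots$ by dg submodules with $V=\lim V/F_kV$ in each degree. We put $\gr V=\bigoplus_kF_kV/F_{k+1}V$. Morphisms preserve filtrations.

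The cochain algebra $N^*(\Delta^n)$ has a basis element $e_I$ of degree $-m$ for each face $I=\{i_0<\cdots<i_m\}$ of $[n]=\{0,\ldots,n\}$. Its differential is $(dc)(I)=\sum_j(-1)^jc(I\setminus i_j)$. The non-zero cup products are $e_{i_0\cdots i_p}e_{i_p\cdots i_m}=e_{i_0\cdots i_m}$, and the unit is $\sum_ie_i$. Other sign conventions amount to rescaling the $e_I$. By \cite{BF04}, the complex $N^*(\Delta^n)$ is an $\E$-algebra, naturally in $[n]$, and $\E$ acts on $N^*(\Delta^0)=\K$ through the augmentation $\E\to\mathcal Com$. We need nothing else about this action.

\subsection{Brace algebras and the Deligne groupoid}\label{sec:brace}

A \emph{brace algebra} is a dg module $A$ with multilinear operations $x\br{y_1,\ldots,y_k}$ of degree $0$, for which $d$ is a derivation, such that $x\br{}=x$ and
\begin{equation}\label{brace}
x\br{y_1,\ldots,y_k}\br{z_1,\ldots,z_l}=\sum\pm x\br{Z_1,y_1\br{Z_2},Z_3,\ldots,y_k\br{Z_{2k}},Z_{2k+1}}.
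\end{equation}
The sum is over the ways to cut $(z_1,\ldots,z_l)$ into consecutive, possibly empty, blocks. The algebra is \emph{complete} if its dg module is complete and the braces add filtration degrees.

The module $\Br(r)$ has a basis of planar rooted trees with vertices numbered from $1$ to $r$ \cite{Cha02}, on which $\Sigma_r$ acts freely. The free complete brace algebra on a graded module $W$ is $\prod_{r\geq1}\Br(r)\otimes_{\Sigma_r}W^{\otimes r}$, filtered by the weight $r$. Its weight $r$ part is a direct sum of copies of $W^{\otimes r}$. The K\"unneth formula thus gives the following fact.
\begin{itemize}
\item[(K)] Let $\Theta$ be a morphism between free complete brace algebras equipped with differentials. If $\Theta$ is a quasi-isomorphism modulo $F_2$, then $\gr\Theta$ is a quasi-isomorphism.
\end{itemize}

Let $A$ be complete. We extend the braces to $A\otimes N^*(\Delta^n)$ by
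\[(a_0\otimes c_0)\br{a_1\otimes c_1,\ldots,a_k\otimes c_k}=\pm a_0\br{a_1,\ldots,a_k}\otimes c_0c_1\cdots c_k,\]
and we identify $A$ with $A\otimes1$. The differential is still a derivation. Relation \eqref{brace} fails in general, because the cup product is not commutative. It does hold when all the $y_i$, or all the $z_j$, lie in $A$, since it only moves $y$'s past $z$'s.

Adjoin a cycle $1$ of degree $0$, allowed in the first slot only, with $1\br z=z$ and $1\br{z_1,\ldots,z_k}=0$ for $k\geq2$. For $g=1+Y$ with $Y$ of degree $0$, put
\[x\cc g=\sum_{k\geq0}x\br{Y^k},\qquad x\cc(g;z)=\sum_{p,q\geq0}x\br{Y^p,z,Y^q},\]
where $Y^k$ stands for $k$ consecutive arguments $Y$. Then $d(x\cc g)=dx\cc g+(-1)^{|x|}x\cc(g;dg)$. For $z\in A_{-1}$, relation \eqref{brace} gives
\begin{equation}\label{three}
x\br z\br z=x\br{z\br z},\qquad (x\cc g)\br z=x\cc(g;g\br z),\qquad x\br z\cc g=x\cc(g;z\cc g).
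\end{equation}
For $g,h\in1+A_0$, it also gives $(x\cc g)\cc h=x\cc(g\cc h)$.

Let $\MC(A)=\{\tau\in A_{-1}\mid d\tau+\tau\br\tau=0\}$. For $\tau\in\MC(A)$, we write $A^\tau$ for $A$ with the differential $d_\tau x=dx+\tau\br x-(-1)^{|x|}x\br\tau$. The groupoid $\Del(A)$ of \cite{DSV16,Ver25a} has $\MC(A)$ as its set of objects. A morphism $\tau\to\sigma$ is an element $g\in1+A_0$ such that
\begin{equation}\label{gauge}
dg=g\br\tau-\sigma\cc g.
\end{equation}
Morphisms compose by $\cc$. Indeed, for $h:\tau\to\sigma$ and $g:\sigma\to\rho$, we get from \eqref{three}
\[d(g\cc h)=(g\br\sigma-\rho\cc g)\cc h+g\cc(h;h\br\tau-\sigma\cc h)=(g\cc h)\br\tau-\rho\cc(g\cc h).\]

\subsection{Homotopy groups of Kan complexes}\label{sec:kan}

We use Kan's definition \cite[\S\S3--4]{May67}, and write $*$ for the constant simplices at the base point. For $n\geq1$, an $n$-simplex is \emph{spherical} if all its faces are $*$. Two spherical simplices $a,b$ have the same class in $\pi_n$ if and only if some $(n+1)$-simplex has faces $(*,\ldots,*,a,b)$. The product is $[a][b]=[c]$, where $c$ is obtained by filling a horn to a simplex with faces $(*,\ldots,*,b,c,a)$.

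A map $f:X\to X'$ of Kan complexes is a weak equivalence if it has the following property.
\begin{itemize}
\item[(W)] Let $n\geq0$, let $u:\partial\Delta^n\to X$, and let $y\in X'_n$ have boundary $fu$. Then there are $x\in X_n$ with boundary $u$ and $z\in X'_{n+1}$ with $d_{n+1}z=f(x)$ and $d_iz=d_is_ny$ for $i\leq n$.
\end{itemize}
Indeed, the cases $n=0,1$ give bijectivity on $\pi_0$. A constant $u$ gives surjectivity on $\pi_n$, and $u=(*,\ldots,*,a)$ gives injectivity on $\pi_{n-1}$ for $n\geq2$.

\section{Lifting $\PL_\infty\to\Br$ to $\Br\had\E$}\label{s2}

We prove Theorem \ref{A} in \S\ref{sec:lift}. In \S\ref{sec:mc}, we recall the definition of $\MC_\bullet(A)$ and derive the only identity that we will need.

\subsection{Existence of the lift}\label{sec:lift}

Recall that $\PL_\infty=B^c(\Lambda^{-1}\mathrm{Perm}^\vee)$, where $\Lambda$ is the operadic suspension. It is free as a graded operad, on generators of arities $r\geq2$, and the differential of a generator involves only generators of smaller arity.

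\begin{proof}[Proof of Theorem \ref{A}]
Let $p:\Br\had\E\to\Br$ be the projection, and let $\psi$ be the composite $\PL_\infty\to\PL\to\Br$. Choose one tree $T$ in each $\Sigma_r$-orbit. Define $\Sigma_r$-equivariant maps $\iota$ and $h$ by their values on the chosen trees:
\[\iota(T)=T\otimes(\mathrm{id}),\qquad h(T\otimes(\sigma_0,\ldots,\sigma_k))=T\otimes(\mathrm{id},\sigma_0,\ldots,\sigma_k).\]
This is possible because the action on trees is free. We have $d\iota=0$, $p\iota=1$, $ph=0$ and $dh+hd=1-\iota p$. On generators, by induction on the arity, put
\[\varphi(e)=\iota\psi(e)+h\varphi(de).\]
This is equivariant, and $p\varphi(e)=\psi(e)$. By induction, $\varphi(de)$ is a cycle and $p\varphi(de)=\psi(de)=0$. Hence $d\varphi(e)=(1-\iota p-hd)\varphi(de)=\varphi(de)$.
\end{proof}

\subsection{The Maurer-Cartan equation}\label{sec:mc}

Fix any $\varphi$ as in Theorem \ref{A}, and let $A$ be a complete brace algebra. The operad $\mathcal O=\Lambda(\Br\had\E)$ acts on the complete dg module $V=\Sigma(A\otimes N^*(\Delta^n))\simeq A\otimes\Sigma N^*(\Delta^n)$. Each $\mathcal O(r)$ is $\Sigma_r$-free, so the trace $\Tr:\mathcal O(r)_{\Sigma_r}\to\mathcal O(r)^{\Sigma_r}$ is bijective.

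The operad $\Lambda\PL_\infty=B^c(\mathrm{Perm}^\vee)$ has generators $e^r_1,\ldots,e^r_r$ of degree $-1$ in arity $r$, which $\Sigma_r$ permutes. Put $\ell_r=\sum_i\varphi(e^r_i)$, and choose $w_r\in\mathcal O(r)$ with $\Tr w_r=\ell_r$. The divided power operations of \cite{Ver25b} are defined on $V$ by inverting the trace. For $x\in V_0$, the weighted brace $x\{\!\{x\}\!\}_{r-1}$ is the value of the invariant tensor $\ell_r\otimes x^{\otimes r}$, that is, $w_r(x,\ldots,x)$. The definition of $\MC_\bullet(A)$ therefore reads
\[\MC_n(A)=\{x\in V_0\mid R(x)=0\},\qquad R(x)=dx+\sum_{r\geq2}w_r(x,\ldots,x).\]

We write $x_I\in A$ for the coefficient of $e_I$ in $\Sigma^{-1}x$. It has degree $|I|-2$ when $x\in V_0$. The map $R$ is natural in $A$ and $[n]$, so $R(x)_I$ depends only on the $x_J$ with $J\subset I$.

For $n=0$, the operad $\mathcal O$ acts through $\Lambda\Br$. By the square of Theorem \ref{A}, the equation $R(\Sigma\tau)=0$ then becomes $d\tau+\tau\br\tau=0$, so that $\MC_0(A)=\MC(A)$. The constant simplex at $\tau$ has $x_i=\tau$ at the vertices, and all its other coefficients are zero.

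\begin{lm}[Bianchi identity]\label{bianchi}
For every $x\in V_0$, we have
\[dR(x)+\sum_{r\geq2}\sum_{i=1}^rw_r(x,\ldots,\underset{i}{R(x)},\ldots,x)=0.\]
\end{lm}

\begin{proof}
The $\ell_r$ are the images of the generators of $B^c(\mathcal Com^\vee)$ under the map induced by $\mathrm{Perm}\to\mathcal Com$, followed by $\varphi$. So they satisfy the shifted $L_\infty$ relations
\[d\ell_r+\sum_{p+q=r+1}\ \sum_{\sigma\in Sh(q,p-1)}\sigma\cdot(\ell_p\circ_1\ell_q)=0,\]
where $p,q\geq2$. Expanding $\ell_p=\Tr w_p$ and $\ell_q=\Tr w_q$ turns the inner sum into $\Tr(\sum_iw_p\circ_iw_q)$. As the trace is injective, $dw_r+\sum_{p,q,i}w_p\circ_iw_q$ vanishes in the coinvariants, and so it vanishes on $(x,\ldots,x)$. Substitute this in
\[d(w_r(x,\ldots,x))=(dw_r)(x,\ldots,x)-\sum_iw_r(x,\ldots,\underset{i}{dx},\ldots,x)\]
and sum over $r$.
\end{proof}

\section{The homotopy type of $\MC_\bullet(A)$}\label{s3}

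In \S\ref{sec:fib}, we deduce the Kan property and Theorem \ref{C} from one approximation lemma. In \S\ref{sec:path}, we describe the path spaces. In \S\ref{sec:groups}, we finish the proof of Theorem \ref{B}.

\subsection{Fibrations and homotopy invariance}\label{sec:fib}

\begin{lm}\label{solve}
Let $V$ be a finite product of modules of the form $\Sigma(A\otimes N^*(\Delta^n))$, with $R$ defined factorwise. Let $U\subset V$ be a closed dg submodule such that $\gr U$ is acyclic for the induced filtration. If $x\in V_0$ satisfies $R(x+U_0)\subset U$, then $R(x+u)=0$ for some $u\in U_0$.
\end{lm}

\begin{proof}
Start from $x_1=x$, and suppose that $x_k\in x+U_0$ satisfies $R(x_k)\in F_kU$. By Lemma \ref{bianchi}, $dR(x_k)\in F_{k+1}U$. So there is $u_k\in F_kU_0$ with $R(x_k)+du_k\in F_{k+1}U$. Since $R(x_k+u_k)\equiv R(x_k)+du_k$ modulo $F_{k+1}V$, the element $x_{k+1}=x_k+u_k$ satisfies $R(x_{k+1})\in F_{k+1}U$. The limit of the $x_k$ is a solution.
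\end{proof}

\begin{prop}\label{fib}
If $\Theta:A\to B$ is a surjective morphism of complete brace algebras, then $\MC_\bullet(\Theta)$ is a Kan fibration. In particular, $\MC_\bullet(A)$ is a Kan complex.
\end{prop}

\begin{proof}
Consider a horn $\Lambda^n_i\to\MC_\bullet(A)$ and a filler $y\in\MC_n(B)$ of its image. The horn prescribes all but two coefficients of an element $x\in\Sigma(A\otimes N^*(\Delta^n))_0$. Choose these two so that $\Theta x=y$. Let $U=\Sigma(\ker\Theta\otimes N^*(\Delta^n,\Lambda^n_i))$. For $u\in U_0$, the element $R(x+u)$ vanishes on the horn and maps to $R(y)=0$, so it lies in $U$. The complex $N^*(\Delta^n,\Lambda^n_i)$ is contractible, so $\gr U$ is acyclic. Lemma \ref{solve} gives the required filler.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We check (W). Given $u$ and $y$, we work in
\[V=\Sigma(A\otimes N^*(\Delta^n))\times\Sigma(B\otimes N^*(\Delta^{n+1})).\]
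Let $x$ agree with $u$ on $\partial\Delta^n$, with $x_{[n]}=0$. Let $z$ agree with $s_ny$ on $\Lambda^{n+1}_{n+1}$, with $z_{[n]}=z_{[n+1]}=0$. Then $d_{n+1}z=\Theta x$.

Let $U$ consist of the pairs $(x',z')$ such that $x'$ vanishes on $\partial\Delta^n$, $z'$ vanishes on $\Lambda^{n+1}_{n+1}$, and $d_{n+1}z'=\Theta x'$. Naturality of $R$ gives $R((x,z)+U_0)\subset U$. An element of $U$ is freely determined by $x'_{[n]}\in A$ and $z'_{[n+1]}\in B$, and this identifies $U$, as a filtered complex, with a shift of the mapping cone of $\Theta$. So $\gr U$ is acyclic, and Lemma \ref{solve} corrects $(x,z)$ to a pair as in (W).
\end{proof}

\begin{example}\label{ex}
\normalfont Let $A$ have a basis $a,b$ of degrees $-1,-2$. Put $a\br a=b$ and $da=-b$, and let all other braces with at least one argument vanish. With $F_2A=\K b$ and $F_3A=0$, this is a complete brace algebra, and $A\to0$ is a quasi-isomorphism. The element $\lambda a$ is Maurer-Cartan exactly when $\lambda^2=\lambda$. As $A_0=0$, part 1 of Theorem \ref{B} shows that $\MC_\bullet(A)$ has two components, whereas $\MC_\bullet(0)$ is a point.
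\end{example}

\subsection{The path spaces}\label{sec:path}

Let $X=\MC_\bullet(A)$ and $\sigma,\tau\in\MC(A)$. We compare two families of sets:
\begin{align*}
X(\sigma,\tau)_n&=\{z\in X_{n+1}\mid z_0=\sigma,\text{ and }d_0z\text{ is constant at }\tau\},\\
\G(\sigma,\tau)_n&=\{Y\in(A\otimes N^*(\Delta^n))_0\mid g=1+Y\text{ satisfies }\eqref{gauge}\}.
\end{align*}
The first is the usual space of paths, with faces $d_1,\ldots,d_{n+1}$. The second has the faces of $N^*(\Delta^\bullet)$. We write $Y=\sum_Iy_I\otimes e_I$, so that $y_I$ has degree $|I|-1$.

\begin{thm}\label{path}
There are bijections $\Phi:\G(\sigma,\tau)_n\to X(\sigma,\tau)_n$, natural in $(A,\sigma,\tau)$, such that $d_{i+1}\Phi=\Phi d_i$. When $\sigma=\tau$, the simplex $\Phi(0)$ is constant.
\end{thm}

We first build the universal solution of \eqref{gauge}. Let $L^{\mathrm{pt}}$ be the free complete brace algebra on a generator $\sft$ of degree $-1$. Let $L^n$ be the free complete brace algebra on $\sfs,\sft$ of degree $-1$ and on generators $\sfy_I$ of degree $|I|-1$, for $\emptyset\neq I\subset[n]$. Put $\sfg=1+\sum_I\sfy_I\otimes e_I$. There is a unique derivation $d$ on each of these algebras such that
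\[d\sfs=-\sfs\br\sfs,\qquad d\sft=-\sft\br\sft,\qquad d\sfg=\sfg\br\sft-\sfs\cc\sfg,\]
where the last equation involves the total differential of $L^n\otimes N^*(\Delta^n)$. Modulo $F_2$, it reads
\begin{equation}\label{linear}
d\sfy_i\equiv\sft-\sfs,\qquad d\sfy_I\equiv(-1)^m\sum_j(-1)^j\sfy_{I\setminus i_j}\quad\text{for }I=\{i_0<\cdots<i_m\},\ m\geq1.
\end{equation}

\begin{lm}\label{universal}
We have $d^2=0$. The morphism $\varepsilon:L^n\to L^{\mathrm{pt}}$ given by $\sfs,\sft\mapsto\sft$ and $\sfy_I\mapsto0$ induces a trivial fibration $\MC_\bullet(L^n)\to\MC_\bullet(L^{\mathrm{pt}})$.
\end{lm}

\begin{proof}
The first identity of \eqref{three} gives $d^2\sft=\sft\br\sft\br\sft-\sft\br{\sft\br\sft}=0$, and likewise $d^2\sfs=0$. Next,
\begin{align*}
d^2\sfg&=(d\sfg)\br\sft-\sfg\br{\sft\br\sft}+\sfs\br\sfs\cc\sfg+\sfs\cc(\sfg;d\sfg)\\
&=\big(\sfg\br\sft\br\sft-\sfg\br{\sft\br\sft}\big)+\big(\sfs\cc(\sfg;\sfg\br\sft)-(\sfs\cc\sfg)\br\sft\big)+\big(\sfs\br\sfs\cc\sfg-\sfs\cc(\sfg;\sfs\cc\sfg)\big),
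\end{align*}
and the three terms vanish by \eqref{three}. As $d^2\sfg=\sum_Id^2\sfy_I\otimes e_I$, the derivation $d^2$ kills every generator.

The map $\varepsilon$ is surjective and commutes with $d$. Modulo $F_2$, its kernel is spanned by $\sft-\sfs$ and the $\sfy_I$. By \eqref{linear}, this kernel is the augmented chain complex of $\Delta^n$ up to signs, so it is acyclic. We conclude by (K), Theorem \ref{C} and Proposition \ref{fib}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{path}]
\emph{Step 1: a universal simplex.} Relabelling the $\sfy_I$ along a coface gives a dg morphism $d^i_*:L^{n-1}\to L^n$ over $L^{\mathrm{pt}}$. We choose simplices $z^n\in\MC_{n+1}(L^n)$, lying over the constant simplex at $\sft$, such that
\[z^n_0=\sfs,\qquad d_0z^n\text{ is constant at }\sft,\qquad d_{i+1}z^n=d^i_*z^{n-1}\quad(n\geq1,\ 0\leq i\leq n).\]
Suppose that the previous ones are chosen. These conditions prescribe all the faces of $z^n$. The faces are compatible by the cosimplicial identities, and they lie over constant simplices. So $z^n$ exists by Lemma \ref{universal}.

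\emph{Step 2: its linear term.} For $\emptyset\neq I\subset[n]$, put $I^+=\{0\}\cup\{i+1\mid i\in I\}$. We claim that
\begin{equation}\label{lead}
z^n_{I^+}\equiv\pm\sfy_I\pmod{F_2L^n}.
\end{equation}
The top coefficient of $z^n$ has degree $n$, and $\sfy_{[n]}$ is the only generator of that degree. So this coefficient is congruent to $\lambda_n\sfy_{[n]}$ for some $\lambda_n\in\K$. The face conditions then give $z^n_{I^+}\equiv\lambda_{|I|-1}\sfy_I$. Modulo $F_2$, the equation $R(z^n)=0$ says that $z^n$ is a cycle. On the top face, this means that
\[\lambda_0\,d\sfy_0\equiv\pm(\sft-\sfs),\qquad\lambda_n\,d\sfy_{[n]}\equiv\pm\lambda_{n-1}\sum_i(-1)^i\sfy_{[n]\setminus i}\quad(n\geq1).\]
Comparing with \eqref{linear}, we find $\lambda_n=\pm1$ for all $n$.

\emph{Step 3: the bijection.} For an arbitrary $Y\in(A\otimes N^*(\Delta^n))_0$, let $f_Y:L^n\to A$ be the morphism of complete graded brace algebras which sends $\sfs,\sft,\sfy_I$ to $\sigma,\tau,y_I$. Put $\Phi(Y)=f_Y(z^n)$. This element belongs to the set $S$ of all $z\in\Sigma(A\otimes N^*(\Delta^{n+1}))_0$ with $z_0=\sigma$ and $d_0z$ constant at $\tau$. The set $S$ is freely parametrized by the coefficients $z_{I^+}$.

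By \eqref{lead}, $\Phi(Y)_{I^+}$ is $\pm y_I$ plus a series of braces of weight at least $2$ in $\sigma$, $\tau$ and the $y_J$. Changing $Y$ by an element of $F_k$ changes this series by an element of $F_{k+1}$. Since $A$ is complete, $\Phi$ is therefore a bijection from $(A\otimes N^*(\Delta^n))_0$ to $S$.

It remains to match the equations. Let $\eta=df_Y-f_Yd$. This is a derivation along $f_Y$, and it kills $\sfs$ and $\sft$. By the definition of $L^n$, the element $1+Y$ satisfies \eqref{gauge} if and only if $\eta$ kills all the $\sfy_I$. The operations $w_r$ commute with $f_Y$, and $R(z^n)=0$, so
\[R(\Phi(Y))_J=-\eta(z^n_J)\quad\text{for every face }J.\]
Thus $\eta=0$ implies $R(\Phi(Y))=0$. Conversely, let $R(\Phi(Y))=0$, and suppose that all the $\eta(\sfy_I)$ lie in $F_kA$, as they do for $k=1$. Then $\eta(F_2L^n)\subset F_{k+1}A$. So \eqref{lead} gives $0=\eta(z^n_{I^+})\equiv\pm\eta(\sfy_I)$ modulo $F_{k+1}A$. By induction on $k$, we get $\eta=0$.

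Hence $\Phi$ restricts to a bijection $\G(\sigma,\tau)_n\to X(\sigma,\tau)_n$, which is natural by construction. It respects faces because $f_Yd^i_*=f_{d_iY}$. If $\sigma=\tau$, then $f_0$ factors through $\varepsilon$, so $\Phi(0)$ is constant.
\end{proof}

\subsection{Components and homotopy groups}\label{sec:groups}

Take $\sigma=\tau$. On a face $I=\{i_0<\cdots<i_m\}$ with $m\geq1$, equation \eqref{gauge} reads
\begin{equation}\label{comp}
dy_I-(-1)^my_I\br\tau+\sum(-1)^{\sum_{a<b}|y_{I_a}||y_{I_b}|}\,\tau\br{y_{I_1},\ldots,y_{I_k}}=(-1)^m\sum_j(-1)^jy_{I\setminus i_j}.
\end{equation}
The sum on the left runs over all $k\geq1$ and all factorizations $e_I=e_{I_1}\cdots e_{I_k}$.

\begin{proof}[Proof of Theorem \ref{B}]
The Kan property is in Proposition \ref{fib}. Every simplex used in \S\ref{sec:kan} to define $\pi_*(X,\tau)$ has its face $d_0$ constant, except for the triangles which define the product of $\pi_1$. So Theorem \ref{path} lets us compute in $\G(\tau,\tau)$, one dimension lower, with $0$ in the role of $*$.

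\emph{Components.} The edges from $\sigma$ to $\tau$ correspond to $\G(\sigma,\tau)_0$, which is the set of morphisms $\tau\to\sigma$ in $\Del(A)$. This proves part 1.

\emph{The set $\pi_1$.} The loops at $\tau$ correspond to $\G(\tau,\tau)_0$, which is the set displayed in part 2. Two loops $\mu,\mu'$ are homotopic if and only if some $Y\in\G(\tau,\tau)_1$ has $y_0=\mu$ and $y_1=\mu'$. With $\psi=y_{01}$, equation \eqref{comp} is exactly the equation which defines $\mu\sim_\tau\mu'$. So $\sim_\tau$ is the homotopy relation, and in particular it is an equivalence relation.

\emph{The product of $\pi_1$.} Let $L$ be the free complete brace algebra on three Maurer-Cartan elements $\mathsf r,\sfs,\sft$ and two generators $\mathsf u,\mathsf v$ of degree $0$, with the differential for which $1+\mathsf v:\sft\to\sfs$ and $1+\mathsf u:\sfs\to\mathsf r$ satisfy \eqref{gauge}. The case $n=0$ of Lemma \ref{universal} shows that $d^2=0$. Modulo $F_2$, we have $d\mathsf u\equiv\sfs-\mathsf r$ and $d\mathsf v\equiv\sft-\sfs$. As in that lemma, it follows that $\MC_\bullet(L)\to\MC_\bullet(L^{\mathrm{pt}})$ is a trivial fibration.

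Put $1+\mathsf w=(1+\mathsf u)\cc(1+\mathsf v)$, which is a morphism $\sft\to\mathsf r$. The edges $\Phi(\mathsf v),\Phi(\mathsf w),\Phi(\mathsf u)$ form the boundary of a triangle, and they lie over the constant edge. So they bound a $2$-simplex. Its image under $\mathsf r,\sfs,\sft\mapsto\tau$, $\mathsf u\mapsto\mu$, $\mathsf v\mapsto\mu'$ shows that the product of $\mu$ and $\mu'$ is represented by $(1+\mu)\cc(1+\mu')-1$. This proves part 2.

\emph{The groups $\pi_{n+1}$ for $n\geq1$.} A spherical $n$-simplex of $\G(\tau,\tau)$ is an element $y\otimes e_{[n]}$, and \eqref{comp} says that $d_\tau y=0$. Now consider an $(n+1)$-simplex with spherical faces $a_0,\ldots,a_{n+1}$ and top coefficient $\psi$. All its coefficients on faces of dimension less than $n$ vanish. A term of \eqref{comp} with $k\geq2$ can thus survive only if $2n\leq n+1$, that is, if $n=1$. The equation becomes
\[d_\tau\psi=(-1)^{n+1}\sum_j(-1)^ja_j+\begin{cases}\tau\br{a_2,a_0}&\text{if }n=1,\\0&\text{if }n\geq2.\end{cases}\]
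The faces $(0,\ldots,0,a,b)$ show that two cycles $a,b$ are homotopic if and only if $a-b$ is a $d_\tau$-boundary. Hence $\pi_{n+1}(X,\tau)\simeq H_n(A^\tau)$ as sets. The faces $(0,\ldots,0,b,c,a)$ show that a representative $c$ of the product differs by a boundary from $a+b+\tau\br{a,b}$ if $n=1$, and from $a+b$ if $n\geq2$. This proves parts 3 and 4, including the fact that $*_\tau$ is a well-defined group law.
\end{proof}

\section{Mapping spaces of non-symmetric operads}\label{s4}

In \S\ref{sec:frame}, we give a criterion for cosimplicial frames which also covers symmetric operads. In \S\ref{sec:ns}, we prove Theorem \ref{D} by representing the functor $\MC_\bullet(\Hom(\overline\C,-))$.

\subsection{A criterion for frames}\label{sec:frame}

Non-symmetric dg operads, and symmetric dg operads which vanish in arity $0$, form model categories whose weak equivalences and fibrations are the aritywise quasi-isomorphisms and surjections \cite{Mur11,Hin03}. Every object is fibrant. A cosimplicial operad $\Q^\bullet$ is a \emph{frame} on $\Q^0$ if its latching maps are cofibrations and the maps $\Q^n\to\Q^0$ are weak equivalences. One then sets $\Map(\Q^0,\cP)=\Mor(\Q^\bullet,\cP)$; see \cite[Chapter 5]{Hov99}.

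Let $\F$ be the free operad functor. A differential on $\F(W)$ is \emph{twisted} if it has the form $D=d+\partial$, where $d$ is induced by the differential of $W$ and $\partial$ is a derivation which sends generators to decomposable elements.

\begin{lm}\label{frame}
Let $M$ be a sequence of dg modules concentrated in arities $r\geq2$. In the symmetric case, assume that each $M(r)$ is a cofibrant dg $\K[\Sigma_r]$-module. If the operads $\Q^n=\F(M\otimes N_*(\Delta^n))$ carry twisted differentials which commute with the cosimplicial structure, then $\Q^\bullet$ is a frame on $\Q^0$.
\end{lm}

\begin{proof}
Filter $\Q^n(r)$ by the number of vertices of trees. This filtration is finite, and the induced differential is $d$. Trees with numbered leaves have no automorphisms, so the associated graded complex is a direct sum of tensor products of complexes $M(k)\otimes N_*(\Delta^n)$. By the K\"unneth formula, $\Q^n\to\Q^0$ is a quasi-isomorphism.

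Colimits are computed in graded operads and $\F$ preserves them, so the $n$-th latching object is the suboperad $\F(M\otimes N_*(\partial\Delta^n))$. We recover $\Q^n$ from it by adjoining the generators $M(r)\otimes[n]$ for $r=2,3,\ldots$ in turn. Since $D$ is twisted, each step is a pushout of the image under $\F$ of the inclusion of $\Sigma^{n-1}M(r)$ in its cone. This inclusion is a cofibration, and hence so is the latching map.
\end{proof}

\subsection{Computation of $\Map(B^c(\C),\cP)$}\label{sec:ns}

For any non-symmetric dg operad $\cP$, let $H_\cP=\prod_{r\geq2}\Hom(\C(r),\cP(r))$, where $F_k$ consists of the arities $r>k$. Composition in the convolution operad makes $H_\cP$ a complete brace algebra \cite{GV95}, and $\MC(H_\cP)=\Mor(B^c(\C),\cP)$ \cite[\S\S6.4--6.5]{LV12}. Morphisms and derivations of $\cP$ induce morphisms and derivations of $H_\cP$. Under the hypotheses of Theorem \ref{D}, we have $H_\cP=\Hom(\overline\C,\overline\cP)$.

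\begin{proof}[Proof of Theorem \ref{D}]
Put $W^n=\Sigma^{-1}\overline\C\otimes N_*(\Delta^n)$. We identify
\[\Hom(W^n,\cP)=\Sigma(H_\cP\otimes N^*(\Delta^n)),\]
naturally in $\cP$ and $[n]$. First take $\cP=(\F(W^n),d)$, and let $u:W^n\to\F(W^n)$ be the inclusion. It is a cycle, so $\beta:=R(u)=\sum_rw_r(u,\ldots,u)$, and $\beta$ takes decomposable values. Let $\partial$ be the derivation of $\F(W^n)$ with $\partial\circ u=-\beta$. As $\partial$ and the $w_r$ have odd degree, the Leibniz rule and Lemma \ref{bianchi} give
\[\partial\circ\beta=\sum_{r,i}w_r(u,\ldots,\underset i\beta,\ldots,u)=-d(\beta).\]
Hence $(d+\partial)^2\circ u=-d(\beta)-\partial\circ\beta=0$. We obtain a dg operad $\Q^n=(\F(W^n),d+\partial)$.

Now let $\cP$ be arbitrary. A morphism of graded operads $f:\Q^n\to\cP$ amounts to an element $x=f\circ u$ of degree $0$ in $\Hom(W^n,\cP)$, and
\[R(x)=d(x)+f\circ\beta=\big(d_\cP f-f(d+\partial)\big)\circ u.\]
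So $f$ commutes with the differentials if and only if $R(x)=0$. Thus $\Mor(\Q^n,\cP)=\MC_n(H_\cP)$, naturally in $\cP$. By the Yoneda lemma, $\Q^0=B^c(\C)$, and the cosimplicial structure of $W^\bullet$ makes $\Q^\bullet$ a cosimplicial dg operad. It is a frame by Lemma \ref{frame}.
\end{proof}

\section{Mapping spaces of symmetric connected operads}\label{s5}

In \S\ref{sec:symframe}, we obtain a frame by a lifting argument. In \S\ref{sec:sym}, we put a $\GPL$-algebra structure on the maps out of its generators and deduce Theorem \ref{E}.

\subsection{A frame on $B^c(\C\had\Sur)$}\label{sec:symframe}

The cooperad $\Sur$ of \cite[Appendix A]{BCN} has $\Sur(1)=\K$, and each $\Sur(r)$ is a non-negatively graded complex of free $\K[\Sigma_r]$-modules. Put $M=\Sigma^{-1}\overline\C\had\overline\Sur$. Filtering by the degree in $\Sur(r)$, we see that $M(r)$ is built from dg modules induced from the trivial group. So $M(r)$ is cofibrant.

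\begin{prop}\label{symframe}
The cobar differential of $\F(M)=B^c(\C\had\Sur)$ extends to twisted differentials on the operads $\Q^n=\F(M\otimes N_*(\Delta^n))$ which make $\Q^\bullet$ a frame.
\end{prop}

\begin{proof}
Suppose that $\partial$ is defined on the generators of arity less than $r$, compatibly with the cosimplicial structure and with $D^2=0$. Let $E^n$ be the arity $r$ part of the dg operad that they generate. It is the decomposable part of $\Q^n(r)$.

We work in the Reedy model category of cosimplicial dg $\K[\Sigma_r]$-modules \cite[Theorem 5.2.5]{Hov99}. The map from $E^\bullet$ to the constant object $E^0$ is a levelwise quasi-isomorphism by Lemma \ref{frame}. It is a Reedy fibration: its relative matching map is the identity for $n=0$ and the matching map of $E^\bullet$ for $n\geq1$, and the matching maps of a cosimplicial abelian group are surjective \cite[X.4.9]{BK72}. The object $M(r)\otimes N_*(\Delta^\bullet)$ is Reedy cofibrant, since its latching maps split as graded maps and have cofibrant cokernels $\Sigma^nM(r)$.

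The twisting part of the cobar differential is a chain map $M(r)\to E^0$ of degree $-1$. Its composite with $M(r)\otimes N_*(\Delta^\bullet)\to M(r)$ therefore lifts to a cosimplicial chain map $M(r)\otimes N_*(\Delta^\bullet)\to E^\bullet$ of degree $-1$. We take this lift as $\partial$ in arity $r$. The chain map condition $D\partial+\partial d=0$ says that $D^2=0$ on the new generators. This completes the induction, and Lemma \ref{frame} applies.
\end{proof}

\subsection{Computation of $\Map(B^c(\C\had\Sur),\cP)$}\label{sec:sym}

We recall the definition of \cite[\S\S2.2--2.3]{Ver25b}, written in terms of the projection of the coderivation. Let $\Gamma(V)=\bigoplus_{k\geq0}(V^{\otimes k})^{\Sigma_k}$, with the deconcatenation coproduct $Y\mapsto\sum Y'\otimes Y''$. A map $q:V\otimes\Gamma(V)\to V$ of degree $-1$ extends to the coderivation
\begin{equation}\label{coder}
Q(x\otimes Y)=\sum q(x\otimes Y')\otimes Y''+(-1)^{|x|}\sum x\otimes\Sh(q(Y');Y'').
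\end{equation}
In the second sum, $Y'$ has positive length and is viewed in $V\otimes\Gamma(V)$, and $\Sh(v;Y'')$ is the signed sum of all insertions of $v$ in $Y''$. A \emph{$\GPL$-algebra} structure is a map $q$ such that $Q^2=0$, or equivalently $qQ=0$. It is \emph{complete} if $V$ is complete and $q$ adds filtration degrees. Then $\MC(V)$ is the set of $x\in V_0$ such that $\sum_{k\geq0}q(x\otimes x^{\otimes k})=0$.

\begin{lm}\label{gpl}
Let $W$ be a symmetric sequence concentrated in arities $r\geq2$, and let $D$ be a twisted differential on $\F(W)$. Then $V=\Hom_\Sigma(W,\cP)$, filtered by the arity minus one, is a complete $\GPL$-algebra with $\MC(V)=\Mor((\F(W),D),\cP)$. This structure is natural for maps of generators which commute with $D$.
\end{lm}

\begin{proof}
To $Z\in V\otimes(V^{\otimes k})^{\Sigma_k}$ we attach a map $\widetilde Z:\F(W)\to\cP$, which vanishes except on trees with $k+1$ vertices. On such a tree, apply the first factor of $Z$ at the root vertex and the other factors at the remaining vertices, and then compose in $\cP$. By invariance, the result does not depend on an ordering of the remaining vertices. So $\widetilde Z$ is well defined and equivariant. Put
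\[\delta\widetilde Z=d_\cP\widetilde Z-(-1)^{|Z|}\widetilde ZD,\qquad q(Z)=(\delta\widetilde Z)|_W.\]
On $V$ itself, $q$ is the usual differential. Since the arity minus one is additive over the vertices of a tree, $q$ adds filtration degrees.

We claim that $\delta\widetilde Z=\widetilde{QZ}$. Both $d_\cP$ and $D$ are derivations, so the value of $\delta\widetilde Z$ on a tree is a sum over the vertices $v$ of that tree. Let $Z=x\otimes Y$. In the term of $v$, the trees which $D$ substitutes for $v$ receive some of the factors of $Z$, and the other vertices receive the rest. If $v$ is the root, the substituted trees receive $x\otimes Y'$, and we obtain the first sum of \eqref{coder}. Otherwise they receive a non-empty part $Y'$, so that $q(Y')$ is applied at $v$. Summing over the non-root vertices $v$ inserts $q(Y')$ at every position in $Y''$, which gives the second sum. This proves the claim, and so $qQ(Z)=(\delta^2\widetilde Z)|_W=0$.

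For $x\in V_0$, the sum of the maps attached to the tensors $x\otimes x^{\otimes k}$ is, away from the unit, the morphism of graded operads $f$ which extends $x$. Hence $\sum_kq(x\otimes x^{\otimes k})=(d_\cP f-fD)|_W$, which vanishes exactly when $f$ is a dg morphism. Naturality follows from the definition of $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
We have $V^n=\Hom_\Sigma(M\otimes N_*(\Delta^n),\cP)$. Apply Lemma \ref{gpl} to the frame $\Q^\bullet$ of Proposition \ref{symframe}. This makes $V^\bullet$ a simplicial complete $\GPL$-algebra, whose faces and degeneracies are strict morphisms, and it gives $\MC(V^\bullet)=\Mor(\Q^\bullet,\cP)=\Map(B^c(\C\had\Sur),\cP)$.
\end{proof}

\end{document}
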